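\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{\bf\Large Sharp toughness bounds for spanning trees and\\ spanning closed walks with small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $k\ge 2$. Hasanvand proved that every matching of a $\frac{1}{k-1}$-tough graph lies on a spanning closed $k$-walk and in a spanning tree of maximum degree at most $k+1$. In this paper, we show that $\frac1{k-1}$ is the exact threshold for both properties, even among graphs of arbitrarily high connectivity. Next, we disprove his conjecture that the sufficient condition for closed walks can be relaxed by the term $\frac12\omega(G[S])$, where $\omega(G[S])$ is the number of components of the subgraph induced by the deleted set $S$. In fact, no positive multiple of this term can be added. When no matching is prescribed, we do not determine the thresholds. We show that any improvement of the bound $\frac1{k-1}$, for a single value of $k$, implies the path version of Chv\'atal's toughness conjecture.
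\end{abstract}

\section{Introduction}

All graphs in this article are finite and simple, except for the multigraphs associated with walks. Let $G$ be a graph and let $S\subseteq V(G)$. We write $d_G(v)$ for the degree of a vertex $v$, $\omega(G)$ for the number of components, $G[S]$ for the subgraph induced by $S$, and $G\setminus S$ for $G[V(G)\setminus S]$. For a real number $t>0$, the graph $G$ is {\bf $t$-tough} if $\omega(G\setminus S)\le\max\{1,|S|/t\}$ for every $S$. Let $f$ be a positive integer-valued function on $V(G)$. An {\bf $f$-tree} is a tree in which each vertex $v$ has degree at most $f(v)$. An {\bf $f$-walk} is a walk, closed or not, which meets each vertex $v$ at most $f(v)$ times; the first and last vertex of a closed walk count as one meeting. The {\bf multigraph of a walk} has one copy of an edge for each time the walk uses it. Thus the multigraph of a spanning $f$-walk is connected, its degrees are at most $2f$, and only the ends of the walk can have odd degree. A {\bf pendant vertex at $v$} is a new vertex whose only neighbour is $v$. Throughout, $k\ge2$ is an integer.

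In 1973 Chv\'atal~\cite{C} conjectured that every sufficiently tough graph of order at least three is Hamiltonian. Trees and walks with small degrees are the classical relaxations of this problem. In 1989 Win obtained the following result.

\begin{thm}[\cite{W}]\label{win}
If $G$ is connected and $\omega(G\setminus S)\le (k-1)|S|+2$ for all $S\subseteq V(G)$, then $G$ has a spanning $(k+1)$-tree.
\end{thm}

Jackson and Wormald~\cite{JW} conjectured in 1990 that $\frac1{k-1}$-tough graphs even have spanning closed $k$-walks. Hasanvand confirmed this in a form which allows a matching to be prescribed, and he strengthened Win's theorem in the same way.

\begin{thm}[\cite{H}]\label{has}
Let $G$ be a graph with a matching $M$, and let $f$ be a positive integer-valued function on $V(G)$.
\begin{enumerate}
\item If $\omega(G\setminus S)<\sum_{v\in S}(f(v)-2)+2+\omega(G[S])$ for all $S\subseteq V(G)$, then $G$ has a spanning $f$-tree containing $M$.
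\item If $\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1$ for all $S\subseteq V(G)$, then $G$ has a spanning closed $f$-walk using every edge of $M$.
\item If $G$ has a spanning $f$-walk using every edge of $M$, then $G$ has a spanning $(f+1)$-tree containing $M$.
\end{enumerate}
\end{thm}

In the other direction, Ellingham and Zha~\cite{EZ} constructed graphs with no spanning closed $k$-walk whose toughness approaches $\frac{8k+1}{4k(2k-1)}$, which is about $\frac{1}{k-5/8}$. This leaves open whether the toughness $\frac1{k-1}$ supplied by Theorem~\ref{has} is really needed. In this paper, we show that it is needed when a matching is prescribed.

\begin{thm}\label{main}
Let $k\ge 2$ and let $t>0$. The following statements are equivalent.
\begin{enumerate}
\item $t\ge\frac1{k-1}$.
\item In every $t$-tough graph, every matching lies on a spanning closed $k$-walk.
\item In every $t$-tough graph, every matching lies on a spanning $k$-walk.
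\item In every $t$-tough graph, every matching lies in a spanning $(k+1)$-tree.
\end{enumerate}
For each fixed $s$, the equivalence remains true when only $s$-connected graphs are considered.
\end{thm}

The first item of Theorem~\ref{has} contains the term $\omega(G[S])$, and the second does not. Hasanvand proposed that half of this term can be gained for closed walks.

\begin{conj}[\cite{H}]\label{conj}
If $\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1+\frac12\omega(G[S])$ for all $S\subseteq V(G)$, then every matching of $G$ lies on a spanning closed $f$-walk.
\end{conj}

In Section~\ref{walks}, we give a counterexample on eight vertices. We also show that the conjecture cannot be repaired by decreasing the coefficient, by requiring $f$ to be a large constant, or by allowing the walk to be open.

\begin{thm}\label{false}
For every $k\ge2$ and every $\lambda>0$, there is a graph $G$ with a matching $M$ such that
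$$\omega(G\setminus S)\le (k-1)|S|+1+\lambda\,\omega(G[S])\quad\text{for all }S\subseteq V(G),$$
but no spanning $k$-walk of $G$ uses every edge of $M$.
\end{thm}

The most important case is the one in which no matching is prescribed. We do not settle it. The next theorem shows that improving the bound of Win or that of Jackson and Wormald is at least as hard as Chv\'atal's problem for paths.

\begin{thm}\label{hard}
Let $k\ge2$ and $\varepsilon>0$. If every $\frac1{k-1+\varepsilon}$-tough graph has a spanning $(k+1)$-tree, then every $\frac1\varepsilon$-tough graph has a Hamiltonian path. The same conclusion holds if every $\frac1{k-1+\varepsilon}$-tough graph has a spanning $k$-walk.
\end{thm}

For comparison, Segal and Verstraete~\cite{SV} recently showed that $15$-tough graphs of order $n$ have cycles of length $\Omega(n^{1/20})$.

Our constructions combine earlier ideas. Joining a clique to a graph that needs many paths to cover it, and using pendant vertices to exhaust degrees, follows Bauer, Broersma, and Veldman~\cite{BBV} and Ellingham and Zha~\cite{EZ}. Replacing vertices by cliques to obtain tough graphs goes back to Chv\'atal~\cite{C}. The parity obstruction extends an example in~\cite[Section 6.2]{H}, which consists of two odd cliques joined by a perfect matching.

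\section{Preliminary results}

For a graph $H$, let $H_k$ be obtained from $H$ by adding $k-1$ pendant vertices at every vertex. For positive integers $s$ and $m$, let $G_k(H,s,m)$ consist of $m$ disjoint copies of $H_k$ and a clique $K$ on $s$ further vertices, where every vertex of $K$ is adjacent to every vertex of every copy. The first lemma transfers toughness from $H$ to this graph.

\begin{lem}\label{tough}
Let $\varepsilon>0$, and suppose that $\omega(H\setminus S)\le\varepsilon|S|+1$ for all $S\subseteq V(H)$. Then
\begin{equation}\label{eq:pendant}
\omega(H_k\setminus S)\le(k-1+\varepsilon)|S|+1\quad\text{for all }S\subseteq V(H_k).
\end{equation}
If also $m\le (k-1+\varepsilon)s$, then $G_k(H,s,m)$ is $s$-connected and $\frac1{k-1+\varepsilon}$-tough.
\end{lem}

\begin{proof}
Let $S\subseteq V(H_k)$ and put $S'=S\cap V(H)$. A component of $H_k\setminus S$ either contains a component of $H\setminus S'$ or is a single pendant vertex whose neighbour lies in $S'$. Hence $\omega(H_k\setminus S)\le\varepsilon|S'|+1+(k-1)|S'|$, which gives~\eqref{eq:pendant}.

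Now let $G=G_k(H,s,m)$ and $S\subseteq V(G)$. If $K\not\subseteq S$, then $G\setminus S$ is connected, so $G$ is $s$-connected. If $K\subseteq S$, then we sum~\eqref{eq:pendant} over the copies and obtain
$$\omega(G\setminus S)\le(k-1+\varepsilon)(|S|-s)+m\le(k-1+\varepsilon)|S|.\qedhere$$
\end{proof}

For a forest $F$, define
$$\mu(F)=\omega(F)+\sum_{v\in V(F)}\max\{0,d_F(v)-2\}.$$
Thus a non-empty forest satisfies $\mu(F)=1$ precisely when it is a path. The second lemma shows that a spanning tree with small degrees must be close to a path on one of the copies of $H$.

\begin{lem}\label{restrict}
Let $T$ be a spanning $(k+1)$-tree of $G_k(H,s,m)$. Then for some copy of $H$, the forest $F$ induced by $T$ on this copy satisfies $\mu(F)\le (ks+1)/m$.
\end{lem}

\begin{proof}
Deleting a vertex of degree at most $k+1$ from a forest increases the number of components by at most $k$. Hence $\omega(T\setminus K)\le ks+1$. There are no edges between different copies of $H_k$, so for some copy the forest $F'$ induced by $T$ has at most $(ks+1)/m$ components. Let $F$ be the forest induced by $T$ on the corresponding copy of $H$.

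For $v\in V(F)$, let $j(v)$ be the number of pendant vertices at $v$ which are not adjacent to $v$ in $T$. These vertices are isolated in $F'$, and all other pendant vertices are leaves of $F'$. Therefore $\omega(F')=\omega(F)+\sum_v j(v)$. On the other hand,
$$d_F(v)\le(k+1)-(k-1-j(v))=2+j(v).$$
It follows that $\mu(F)\le\omega(F')$, as desired.
\end{proof}

The last lemma is the counting step in the toughness estimates below.

\begin{lem}\label{classes}
Let $U_1,\dots,U_p$ be disjoint non-empty vertex sets of the complete graph $K_{d+1}$, where $p\ge2$. Then at least $dp/2$ edges have exactly one end in some $U_i$.
\end{lem}

\begin{proof}
Each $U_i$ is a proper subset, so $|U_i|(d+1-|U_i|)\ge d$ edges leave it. An edge leaves at most two of the sets.
\end{proof}

\section{Spanning trees containing a given matching}

Let $d\ge3$ be odd. For every vertex $u$ of $K_{d+1}$, take a clique $Q_u$ on $d$ vertices $a_{u,e}$, one for each edge $e$ at $u$. Let $I_d$ be obtained from these cliques by adding the perfect matching
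$$M_d=\{a_{u,e}a_{v,e}: e=uv\in E(K_{d+1})\}.$$
The graph $I_d$ is very tough, but every forest containing $M_d$ is far from being a path.

\begin{lem}\label{inflation}
The graph $I_d$ is $\frac d2$-tough, and every spanning forest $F$ of $I_d$ containing $M_d$ satisfies $\mu(F)\ge(d+1)/2$.
\end{lem}

\begin{proof}
Suppose that $I_d\setminus S$ has components $C_1,\dots,C_p$ with $p\ge2$. Let $U_i$ be the set of all $u$ such that $Q_u$ meets $C_i$. These sets are non-empty, and they are disjoint because each $Q_u$ is a clique. If $e=uv$ with $u\in U_i$ and $v\notin U_i$, then $a_{u,e}$ or $a_{v,e}$ lies in $S$. Distinct edges $e$ give distinct vertices of $S$, so $|S|\ge dp/2$ by Lemma~\ref{classes}. This proves the first assertion.

Now let $F$ be a spanning forest containing $M_d$. Since $|Q_u|$ is odd, some vertex of $Q_u$ has even degree in $F[Q_u]$. This vertex is incident with exactly one further edge of $F$, namely its edge of $M_d$. Thus $F$ has at least $d+1$ vertices of odd degree. Put $x=\sum_v\max\{0,d_F(v)-2\}$. As $F$ has no isolated vertices, it has exactly $2\omega(F)+x$ leaves, and it has at most $x$ vertices of degree at least three. Hence $d+1\le2\omega(F)+2x=2\mu(F)$.
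\end{proof}

The following theorem supplies the graphs needed for Theorem~\ref{main}.

\begin{thm}\label{example}
For all $k\ge2$, $s\ge1$, and $\varepsilon>0$, there is an $s$-connected $\frac1{k-1+\varepsilon}$-tough graph with a matching which lies in no spanning $(k+1)$-tree.
\end{thm}

\begin{proof}
Choose an odd integer $d$ with $d\ge 2/\varepsilon$ and $d>2ks+1$. Let $G=G_k(I_d,s,1)$. By Lemma~\ref{inflation}, we have $\omega(I_d\setminus S)\le\varepsilon|S|+1$ for all $S$. Also $1\le(k-1+\varepsilon)s$. So $G$ is $s$-connected and $\frac1{k-1+\varepsilon}$-tough by Lemma~\ref{tough}.

Suppose that $G$ has a spanning $(k+1)$-tree $T$ containing $M_d$, and let $F=T[V(I_d)]$. Lemmas~\ref{restrict} and~\ref{inflation} give $(d+1)/2\le\mu(F)\le ks+1$, contrary to the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $t\ge\frac1{k-1}$, then every $t$-tough graph satisfies $\omega(G\setminus S)\le(k-1)|S|+1$. So the first statement implies the second, by the second item of Theorem~\ref{has}. The second statement trivially implies the third, and the third implies the fourth by the last item of Theorem~\ref{has}. Finally, if $t<\frac1{k-1}$, then $t=\frac1{k-1+\varepsilon}$ for some $\varepsilon>0$, and the fourth statement fails by Theorem~\ref{example}. All of these implications hold within the class of $s$-connected graphs.
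\end{proof}

\section{Toughness and the existence of Hamiltonian paths}

In this section no matching is prescribed. We use many copies of $H$ in the construction, so that one of them must be covered by a single path.

\begin{thm}\label{transfer}
Let $k\ge2$ and $\varepsilon>0$. If there is a $\frac1\varepsilon$-tough graph with no Hamiltonian path, then there are $\frac1{k-1+\varepsilon}$-tough graphs of arbitrarily high connectivity with no spanning $(k+1)$-tree.
\end{thm}

\begin{proof}
Let $H$ be a $\frac1\varepsilon$-tough graph with no Hamiltonian path. Take any integer $s\ge\frac{3}{2\varepsilon}$, and put $m=\lfloor(k-1+\varepsilon)s\rfloor$. By Lemma~\ref{tough}, the graph $G=G_k(H,s,m)$ is $s$-connected and $\frac1{k-1+\varepsilon}$-tough. Since $k\ge2$,
$$2m>2(k-1+\varepsilon)s-2\ge ks+2\varepsilon s-2\ge ks+1.$$
If $G$ had a spanning $(k+1)$-tree, then Lemma~\ref{restrict} would give a spanning forest $F$ of $H$ with $\mu(F)<2$. This forest would be a Hamiltonian path of $H$, a contradiction.
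\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
The first assertion follows from Theorem~\ref{transfer}. The second follows from the first and the last item of Theorem~\ref{has}, applied with the empty matching.
\end{proof}

Bauer, Broersma, and Veldman~\cite{BBV} proved that for every $t<9/4$ there is a $t$-tough graph with no Hamiltonian path. This limits how far Theorem~\ref{win} can be improved.

\begin{cor}
For every $k\ge2$ and every $t<\frac1{k-5/9}$, there are $t$-tough graphs of arbitrarily high connectivity with no spanning $(k+1)$-tree.
\end{cor}

\begin{proof}
Write $t=\frac1{k-1+\varepsilon}$. Then $\varepsilon>4/9$, so Theorem~\ref{transfer} applies.
\end{proof}

\begin{remark}
If the improvement keeps the additive term of Theorem~\ref{has}, then it implies Chv\'atal's conjecture itself. Suppose that every graph with $\omega(G\setminus S)\le(k-1+\varepsilon)|S|+1$ for all $S$ has a spanning closed $k$-walk. Let $H$ be a $\frac1\varepsilon$-tough graph of order at least three. By~\eqref{eq:pendant}, the graph $H_k$ has such a walk. In its multigraph every pendant edge has even multiplicity at least two. Deleting the pendant vertices therefore leaves a connected spanning multigraph of $H$ whose degrees are even and at most two. This is a Hamiltonian cycle of $H$.
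\end{remark}

\section{Applications to spanning closed walks}\label{walks}

We repeatedly use the observation made in the preceding remark. Suppose that $x$ has $k-1$ pendant vertices, and that neither $x$ nor any of these vertices is an end of a given spanning $k$-walk (a closed walk has no ends). Then, in the multigraph of the walk,
\begin{equation}\label{eq:saturated}
\text{$x$ is incident with at most two non-pendant edges, and their number is even.}
\end{equation}

\subsection{Conjecture~\ref{conj} is false}

We begin with a small counterexample. Let $G$ consist of two vertices $a$ and $b$ and three internally disjoint paths $ax_iy_ib$, where $1\le i\le 3$. Let $f(a)=f(b)=2$, let $f=1$ elsewhere, and let $M=\{x_1y_1,x_2y_2,x_3y_3\}$. The hypothesis of the conjecture is checked in three cases.
\begin{itemize}
\item If $a,b\notin S$, then $\omega(G\setminus S)\le2$. Equality requires $S$ to meet all three paths, and then $\omega(G[S])=3$.
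\item Suppose that $a\in S$ and $b\notin S$; the reverse case is symmetric. Let $j\le3$ be the number of indices with $y_i\in S$ and $x_i\notin S$. Then $\omega(G\setminus S)=1+j\le2+\frac12(1+j)\le 2+\frac12\omega(G[S])$.
\item If $a,b\in S$, then $\omega(G\setminus S)\le3$.
\end{itemize}
In the multigraph of a spanning closed $f$-walk using $M$, the vertices $x_i$ and $y_i$ have degree two. By connectivity, the edge $x_iy_i$ cannot have multiplicity two. Hence every edge of $G$ is used exactly once, and $a$ has degree three, which is impossible.

For the general result, we place such forced paths between many odd cliques.

\begin{proof}[Proof of Theorem~\ref{false}]
Choose an odd integer $d\ge\max\{5,2/\lambda\}$. In the graph $I_d$, replace each edge $a_{u,e}a_{v,e}$ of $M_d$ by a path
$$P_e=a_{u,e}\,x_{u,e}\,x_{v,e}\,a_{v,e}.$$
Let $X$ be the set of the new vertices, and add $k-1$ pendant vertices at every vertex of $X$. Call the resulting graph $G$. Let $M$ consist of the middle edges $x_{u,e}x_{v,e}$, and let $A=\bigcup_uQ_u$.

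We first verify the inequality. Let $S\subseteq V(G)$. For each edge $e$ of $K_{d+1}$, let $\alpha_e$ be the number of ends of $P_e$ in $S$. Let $\beta_e\in\{0,1\}$ be the number of components of $G\setminus S$ which meet $P_e$ but not $A$. Such a component contains a vertex $x_{u,e}$ with $a_{u,e}\in S$, so $\beta_e\le\alpha_e$. Let $p$ be the number of components of $G\setminus S$ meeting $A$. Every remaining component is a pendant vertex whose neighbour is in $S\cap X$. Thus
\begin{equation}\label{eq:count}
\omega(G\setminus S)\le(k-1)|S\cap X|+\sum_e\beta_e+p.
\end{equation}

\medskip\noindent{\bf Claim.} If $S$ meets $P_e$ and $\alpha_e=\beta_e$, then some component of $G[S]$ consists only of internal vertices of $P_e$ and pendant vertices at them.

\medskip\noindent{\bf Proof of Claim.} If $\alpha_e=0$, then any component of $G[S]$ meeting $P_e$ has this property. Otherwise $\alpha_e=\beta_e=1$, and we may assume that $a_{u,e}\in S$ and $a_{v,e}\notin S$. The component counted by $\beta_e$ avoids $a_{v,e}$, so $x_{u,e}\notin S$ and $x_{v,e}\in S$. The component of $G[S]$ containing $x_{v,e}$ is then as required. This proves the claim.

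\medskip
By the claim, $S$ meets at most $\sum_e(\alpha_e-\beta_e)+\omega(G[S])$ of the paths $P_e$. Suppose that $p\ge2$. For each of the $p$ components meeting $A$, take the set of all $u$ such that $Q_u$ meets that component. These sets are disjoint and non-empty, and $S$ meets $P_e$ whenever $e$ leaves one of them. By Lemma~\ref{classes},
$$p\le\frac2d\Big(\sum_e(\alpha_e-\beta_e)+\omega(G[S])\Big)\le\sum_e(\alpha_e-\beta_e)+\lambda\,\omega(G[S]).$$
Whether or not $p\ge2$, we conclude that
$$\sum_e\beta_e+p\le\sum_e\alpha_e+1+\lambda\,\omega(G[S])=|S\cap A|+1+\lambda\,\omega(G[S]).$$
Since $k-1\ge1$, the required inequality now follows from~\eqref{eq:count}.

Next, suppose that a spanning $k$-walk $W$ uses every edge of $M$. Call a vertex $u$ of $K_{d+1}$ {\em spoiled} if an end of $W$ lies in $Q_u$, or if, for some edge $e$ at $u$, an end of $W$ is an internal vertex of $P_e$ or a pendant vertex at such a vertex. Each end spoils at most two vertices. As $d+1\ge6$, some vertex $u$ is not spoiled.

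Let $e=uv$. Then~\eqref{eq:saturated} applies to both $x_{u,e}$ and $x_{v,e}$. If $W$ used $x_{u,e}x_{v,e}$ twice, then it would use no other edge of $P_e$, and so it would not be spanning. Hence $W$ uses this edge exactly once, and therefore it uses $a_{u,e}x_{u,e}$ exactly once. Consequently, exactly $d$ edges leave $Q_u$ in the multigraph of $W$. This is impossible, because $d$ is odd and every vertex of $Q_u$ has even degree.
\end{proof}

\subsection{Closed walks without a prescribed matching}

The counterexamples above depend on the matching. Without it, we can only show that the coefficient $\frac12$ could not be increased.

\begin{thm}\label{half}
For every $k\ge2$ and every $\lambda>\frac12$, there is a graph $G$ with no spanning closed $k$-walk such that
$$\omega(G\setminus S)\le(k-1)|S|+1+\lambda\,\omega(G[S])\quad\text{for all }S\subseteq V(G).$$
\end{thm}

\begin{proof}
We may assume that $\lambda=\frac12+\eta$ with $0<\eta\le\frac12$. Choose an odd integer $n\ge1/\eta$. Take two disjoint cliques $Q=\{a_1,\dots,a_n\}$ and $Q'=\{a_1',\dots,a_n'\}$, and join them by $n$ disjoint paths $P_i=a_ix_iz_ix_i'a_i'$. Let $X$ be the set of all vertices $x_i$ and $x_i'$. Add $k-1$ pendant vertices at each vertex of $X$, and call the resulting graph $G$.

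Suppose that $G$ has a spanning closed $k$-walk. The walk meets $z_i$, so by symmetry we may assume that it uses $x_iz_i$. Suppose that it uses this edge twice. By~\eqref{eq:saturated}, it does not use $a_ix_i$. Since $z_i$ has even degree, the edge $z_ix_i'$ is used zero times or twice, and in the latter case $x_i'a_i'$ is not used. In both cases $z_i$ is cut off from the cliques, a contradiction. Hence $x_iz_i$, and then also $a_ix_i$, is used exactly once for every $i$. So an odd number of edges leave $Q$, which is impossible for a closed walk.

Now let $S\subseteq V(G)$. Put $\alpha_i=|S\cap\{a_i,z_i,a_i'\}|$. Let $\beta_i$ be the number of components of $G\setminus S$ which meet $P_i$ but not $Q\cup Q'$. Let $\gamma_i$ be the number of vertices of $S\cap\{x_i,x_i'\}$ having no neighbour in $S$ on $P_i$. The vertices counted by the $\gamma_i$ lie in distinct components of $G[S]$, so $\sum_i\gamma_i\le\omega(G[S])$. Put $\delta_i=\alpha_i+\lambda\gamma_i-\beta_i$.

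If $S$ misses $P_i$, then $\delta_i=0$. We show that $\delta_i\ge\eta$ if $S$ meets $P_i$. Note that $\beta_i\le2$.
\begin{itemize}
\item If $\beta_i=2$, then $a_i,z_i,a_i'\in S$, and $\delta_i\ge1$.
\item If $\beta_i=0$, then $\alpha_i\ge1$ or $\gamma_i\ge1$, and $\delta_i\ge\lambda$.
\item If $\beta_i=1$ and $\alpha_i\ge2$, then $\delta_i\ge1$.
\item If $\beta_i=1$ and $\alpha_i\le1$, then the component in question is bounded on $P_i$ by two vertices of $S$, at least one of which is in $X$. Hence $z_i\notin S$. If $\alpha_i=0$, then $\gamma_i=2$ and $\delta_i=2\eta$. If $\alpha_i=1$, say $a_i\in S$, then $x_i'\in S$ and $a_i'\notin S$, so $\gamma_i\ge1$ and $\delta_i\ge\lambda$.
\end{itemize}

Let $p\le2$ be the number of components of $G\setminus S$ meeting $Q\cup Q'$. If $p=2$, then $S$ meets every $P_i$, and $\sum_i\delta_i\ge n\eta\ge1$. In every case, therefore, $p\le1+\sum_i\delta_i$. It follows that
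\begin{align*}
\omega(G\setminus S)&\le(k-1)|S\cap X|+\sum_i\beta_i+p\\
&\le(k-1)|S\cap X|+\sum_i\alpha_i+1+\lambda\sum_i\gamma_i
\le(k-1)|S|+1+\lambda\,\omega(G[S]).\qedhere
\end{align*}
\end{proof}

We close with the part of Conjecture~\ref{conj} that our examples leave open. By Theorem~\ref{half}, its coefficient would be best possible.

\begin{conj}[Conjecture~\ref{conj} with the empty matching]
Let $f$ be a positive integer-valued function on $V(G)$. If
$$\omega(G\setminus S)\le\sum_{v\in S}(f(v)-1)+1+\frac12\omega(G[S])\quad\text{for all }S\subseteq V(G),$$
then $G$ has a spanning closed $f$-walk.
\end{conj}

\begin{thebibliography}{9}
\bibitem{BBV} D. Bauer, H.J. Broersma, and H.J. Veldman, Not every 2-tough graph is Hamiltonian, Discrete Appl. Math. 99 (2000) 317--321.
\bibitem{C} V. Chv\'atal, Tough graphs and Hamiltonian circuits, Discrete Math. 5 (1973) 215--228.
\bibitem{EZ} M.N. Ellingham and X. Zha, Toughness, trees, and walks, J. Graph Theory 33 (2000) 125--137.
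\bibitem{H} M. Hasanvand, Spanning trees and spanning closed walks with small degrees, arXiv:1702.06203.
\bibitem{JW} B. Jackson and N.C. Wormald, $k$-walks of graphs, Australas. J. Combin. 2 (1990) 135--146.
\bibitem{SV} L. Segal and J. Verstraete, Polynomial length cycles in tough graphs, arXiv:2609.16398.
\bibitem{W} S. Win, On a connection between the existence of $k$-trees and the toughness of a graph, Graphs Combin. 5 (1989) 201--205.
\end{thebibliography}
\end{document}
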